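\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stationary distributions of branch merging]{Merging strings of arbitrary beads and the stationary distributions of branch merging}
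\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rembart showed that $(\alpha,\theta)$-strings of beads are closed under a merging operation, and deduced that the Brownian CRT is stationary for the Branch Merging Markov Chain. We extend his merging theorem to arbitrary bead masses, and we settle both parts of his conjecture on the chain. Among all continuum trees, the only stationary distributions are those of independent random multiples of the Brownian CRT. Sampled tree shapes converge to the Brownian ones uniformly over all binary initial trees, and every compact scaling limit is then a multiple of the Brownian CRT. Convergence from arbitrary initial trees fails, however distances are rescaled.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Brownian continuum random tree (CRT) \cite{Ald} is an equilibrium of many random operations on trees. Examples are root growth with regrafting \cite{EPW}, subtree pruning and regrafting \cite{EW}, and the Aldous diffusion \cite{FPRW,LMW}. Uniqueness of the equilibrium is known in several cases. L\"ohr, Mytnik and Winter \cite{LMW} obtain it from a duality with finite Markov chains, and Albenque and Goldschmidt \cite{AG} characterise the Brownian CRT by an operation that glues independent copies of a tree.

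We study the merging operations of Rembart \cite{Rem}, which only rearrange the material that they are given. A \emph{string of beads} is an interval carrying a discrete mass measure. The $(\alpha,\theta)$-strings of Pitman and Winkel \cite{PW} are the scaling limits of ordered Chinese restaurant processes. They have Poisson--Dirichlet bead masses and are regenerative in the sense of \cite{GP}. The main result of \cite{Rem}, Theorem 3.4, starts from independent $(\alpha,\theta_i)$-strings scaled by an independent Dirichlet$(\theta_1,\dots,\theta_k)$ vector. It states that a certain algorithm, which cuts the strings into pieces and interleaves these, returns an $(\alpha,\sum_i\theta_i)$-string.

Applying the algorithm to the three branches spanned by the root and two random leaves of a continuum tree defines the \emph{Branch Merging Markov Chain} (BMMC) $(\cB_k,k\ge0)$. The merging theorem implies that the Brownian CRT is stationary \cite[Lemma 4.17]{Rem}. Rembart proved ergodicity of a finite analogue. He conjectured that, up to scaling, the Brownian CRT is the only stationary distribution of the BMMC, and is its Gromov--Hausdorff limit from every initial tree \cite[Conjecture 4.19]{Rem}. We know of no earlier progress on this conjecture. Two questions therefore arise.
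\begin{itemize}
\item How much of the Poisson--Dirichlet structure does merging require?
\item Does merging single out the Brownian CRT, and does it create this tree when iterated?
\end{itemize}

The answer to the first question is that no assumption on the masses is needed. We show in Theorem \ref{merge} that, for \emph{every} sequence of bead masses, the algorithm maps Ewens arrangements on $k$ strings to Ewens arrangements on one string, and we identify the inverse operation. Rembart's theorem is the case of Poisson--Dirichlet masses. Our main result answers the second question and proves the uniqueness part of the conjecture.

\begin{theorem}[Stationary distributions]\label{unique}
A distribution on continuum trees is stationary for the BMMC if and only if it is the distribution of $c\cT$, where $\cT$ is a Brownian CRT and $c>0$ is an independent random factor multiplying all distances.
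\end{theorem}

There is no hypothesis on degrees, moments or self-similarity. For the convergence part, call a tree \emph{binary} if its root has degree one and its branch points have degree three. The \emph{shape} of $n$ sampled leaves is the labelled combinatorial tree that they span with the root. In the Brownian CRT it has the uniform distribution $\pi_n$ on binary shapes.

\begin{theorem}[Convergence from binary trees]\label{conv}
Let $\cB_0$ be a binary continuum tree.
\begin{enumerate}
\item[(i)] For each $n$, the distribution of the shape of $n$ leaves sampled from $\cB_k$ converges to $\pi_n$ as $k\to\infty$, uniformly in $\cB_0$.
\item[(ii)] Let $a_k>0$. Suppose that, along a subsequence, $a_k\cB_k$ converges in distribution in the rooted Gromov--Prokhorov topology to a limit with compact support. Then the limit is $c\cT$, where $c\ge0$ is independent of the Brownian CRT $\cT$.
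\end{enumerate}
\end{theorem}

The binary hypothesis cannot be dropped, and Gromov--Hausdorff convergence can fail even with it. So the convergence part of the conjecture is false as stated.

\begin{theorem}[Counterexamples]\label{counter}
\leavevmode
\begin{enumerate}
\item[(i)] Let $I_N$ be the number of non-root branch points in the shape of $N$ leaves sampled from $\cB_0$. If $\liminf \E I_N/N<1/2$, then the shape distributions of $\cB_k$ do not all converge to the $\pi_n$. Hence no rescaling $a_k\cB_k$ converges to the Brownian CRT in the Gromov--Prokhorov sense. This applies to the complete $16$-ary tree and to the stable trees of index less than $3/2$.
\item[(ii)] There is a binary $\cB_0$ for which no rescaling $a_k\cB_k$ converges to the Brownian CRT in the Gromov--Hausdorff sense.
\end{enumerate}
\end{theorem}

We do not determine for which binary trees there are constants $a_k$ giving a non-trivial limit in Theorem \ref{conv}(ii), and we obtain no rate of convergence.

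The shape of $n$ leaves after a step depends on infinitely many leaves before it, so finite shapes do not evolve as Markov chains. We study their entropy instead. A tree that is not Brownian produces entropy at each step, and in equilibrium this has to be balanced by information entering from scales finer than $1/n$. We bound this flux, use the bound to show that the tree is Brownian at fine scales, and conclude that the flux vanishes. This plan follows the argument of Holley and Stroock \cite{HS} for stochastic Ising models. We pass from uniqueness to convergence by hiding one extra step in a long trajectory, an idea of Mountford \cite{Mou} and of Ram\'irez and Varadhan \cite{RV}. The treatment of edge lengths is in the spirit of Ledrappier's invariance principle \cite{Led}.

Section \ref{prelim} fixes notation and collects facts about shapes and entropy. Section \ref{strings} contains the general merging theorem. Section \ref{trees} is devoted to the BMMC and to the proofs of Theorems \ref{unique}--\ref{counter}.

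\section{Preliminaries}\label{prelim}

\subsection{Continuum trees and their shapes}

As in \cite{Rem}, a \emph{continuum tree} is a compact $\mathbb R$-tree with root $\rho$ and a non-atomic probability measure $\mu$ on its leaves, with positive mass above every point that is not a leaf. For independent samples $U_1,U_2,\dots$ from $\mu$, let $\cR_n$ be the tree spanned by $\rho,U_1,\dots,U_n$, and $X_n$ its shape. The \emph{size} $|v|$ of a vertex or edge of a shape is the number of leaves above it. A \emph{cherry} is a pair of sibling leaves.

There are $(2n-3)!!$ binary shapes with $n$ leaves, each with $2n-1$ edges. In the Brownian CRT, the number of edges of $X_n$ between two given branch points, or between the root and a branch point, divided by $\sqrt n$, converges a.s.\ to a fixed multiple of their distance \cite[Proposition 2]{PW}.

Let $\cP$ be the set of distributions $\nu=(\nu_n)$ of consistent exchangeable sequences of binary shapes, and put $\pi=(\pi_n)$. Let $\cP^\ell$ be the corresponding set for shapes with edge lengths in $[0,\infty)$. Both carry the topology of weak convergence of marginals, and $\cP$ is compact. By exchangeability, any countable label set may be used.

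Forman, Haulk and Pitman \cite[Theorem 5]{FHP} showed that every exchangeable sequence of shapes arises by sampling independent points from a random rooted weighted $\mathbb R$-tree and recording which labels lie above each point. For $\nu\in\cP$ this tree may have mass on its skeleton. A point sampled there acts as a leaf attached at that point.

\subsection{Entropy}

We write $\Ent$ for Shannon entropy, $H(P\|Q)$ for relative entropy, and $C$ for absolute constants. For a probability measure $P$ and a sub-probability measure $Q$,
\begin{equation}\label{entineq}
\int f\,dP\le H(P\|Q)+\log\int e^f dQ,\qquad P(A)\log\frac1{Q(A)}\le H(P\|Q)+\log2 .
\end{equation}

A \emph{place} $e$ of $X_n$ is an edge, in which case $d_e=1$, or a non-leaf vertex, in which case $d_e$ is its number of children. Let $a(e)$ be the conditional probability given $X_n$ that $U_{n+1}$ attaches at $e$.

\begin{lemma}\label{basic}
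\leavevmode
\begin{enumerate}
\item[(i)] For $\nu\in\cP$ we have $|\Ent(X_n)-\log n!|\le n\log2$.
\item[(ii)] For $\nu\in\cP$, and for every random continuum tree, $\E\sum_ea(e)^2/d_e\le C/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are at most $2^nn!$ binary shapes, and each has at least $2^{-n}n!$ distinct relabellings.

(ii) By Jensen's inequality, $a(e)^2$ is at most the conditional probability that $U_{n+1}$ and $U_{n+2}$ both attach at $e$. In that case, in $X_{n+2}$, either they are siblings whose parent has at most $d_e+2$ children, or their parents are adjacent and have two children each. In any shape with $n+2$ leaves, the weights $1/d_e$ of such pairs add up to at most $Cn$. By exchangeability, $(U_{n+1},U_{n+2})$ is a uniform pair of leaves.
\end{proof}

\section{Merging strings of beads}\label{strings}

\subsection{The merging algorithm}

Let $k\in\mathbb N\cup\{\infty\}$ and $\xi_1,\xi_2,\dots>0$ with $\xi=\sum_{i\le k}\xi_i<\infty$. For a bead $x$ on one of $k$ strings, write $p_x$ for its mass and $V_x$ for the mass beyond $x$ on the same string.

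\begin{algorithm}[Merging]\label{algo}
Declare each bead $x$ of the $i$-th string a \emph{cut point}, independently, with probability $\xi_ip_x/(\xi_ip_x+V_x)$. Repeatedly choose a string with probability proportional to its remaining mass, and remove its initial part up to and including the next cut point. The removed part is a \emph{piece}, and the index of its string is its \emph{colour}. Concatenate the pieces in order of removal.
\end{algorithm}

For $\xi_i=\theta_i/\alpha$ this is \cite[Algorithm 3.3]{Rem}, with the coins of \cite{PW} tossed in advance. When all $\xi_i=1$, each new cut point is a pick from the remaining mass.

\subsection{Ewens arrangements and the merging theorem}

Fix $L>0$ and positive masses $(p_x,x\in\mathbb N)$ with sum one.

\begin{definition}[Ewens arrangement]
Place the beads on $k$ strings one at a time, in size-biased order. Each bead goes to the far end of string $i$ with weight $\xi_i$, or immediately before any given earlier bead with weight $1$. The length of a stretch of string is $L$ times the asymptotic frequency of beads placed in it. We call the result a \emph{$(\xi_1,\dots,\xi_k)$-arrangement}.
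\end{definition}

For $k=1$ this order appears in \cite{PW,GHP}. In general the strings are neither independent nor regenerative, and their masses are not Dirichlet distributed.

\begin{theorem}[Merging for arbitrary masses]\label{merge}
For all $(p_x)$ and $L$, Algorithm \ref{algo} turns a $(\xi_1,\dots,\xi_k)$-arrangement into a $(\xi)$-arrangement. Given the merged string, the beads are cut points independently, with probabilities $\xi p_x/(\xi p_x+V_x)$ computed in the merged string. Given also the cut points, the colours of the pieces are independent with distribution $(\xi_i/\xi)$.
\end{theorem}

\begin{remark}[The Poisson--Dirichlet case]
Run $k$ ordered restaurants together. A new customer joins a table of size $m$ with weight $m-\alpha$, opens a table immediately before a given one with weight $\alpha$, or opens one at the end of restaurant $i$ with weight $\theta_i$. The limit is the input of \cite[Theorem 3.4]{Rem}; see \cite[Section 1]{Rem}. The tables form an $(\alpha,\theta)$-restaurant with $\theta=\sum_i\theta_i$, and they are placed independently of it with weights $1$ and $\xi_i=\theta_i/\alpha$. So Rembart's theorem is Theorem \ref{merge} with PD$(\alpha,\theta)$ masses, $L$ being their $\alpha$-diversity.
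\end{remark}

\subsection{Proof of the merging theorem}

We use the classical correspondence between records and cycles; compare \cite{AP} for the Brownian bridge. Take an Ewens virtual permutation of the beads \cite{KOV}. This is a consistent family of permutations of the finite sets of beads, with probabilities proportional to $\xi^{\#\mathrm{cycles}}$. Colour its cycles independently with distribution $(\xi_i/\xi)$. Give each bead $x$ an independent exponential clock of rate $p_x$. Open each cycle so that it ends at its earliest bead, and list the opened cycles in the order in which these beads ring.

By exchangeability, the permutation can be built by the Chinese restaurant rule in the order of the clocks, which is size-biased. Hence the full list is a $(\xi)$-arrangement, and its sublists by colour form a $(\xi_1,\dots,\xi_k)$-arrangement. Frequencies along the clock order agree a.s.\ with frequencies along $\mathbb N$, and those of the cycles add up to one. So lengths are determined by the orders and are preserved by merging. It remains to show that, given the $k$ strings, the opened cycles are distributed as the pieces in Algorithm \ref{algo}.

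Given the coloured cycles, their first ringing times are independent exponential variables with their masses as rates, independent of which beads ring. So, given the strings and the ends of the cycles, each string releases its next cycle at rate equal to its remaining mass. This is the interleaving rule.

Suppose that $x$ lies in a cycle of colour $i$ with end $y\ne x$. Cutting after $x$ leaves the strings unchanged. It maps such configurations bijectively onto those in which $x$ and $y$ are consecutive ends on string $i$. The probability of each finite restriction of the coloured permutation that contains $x$ and $y$ is multiplied by $\xi\cdot\xi_i/\xi=\xi_i$. Given the cycles, prescribed first cycles and ends on string $i$ have probability $\prod p_{\rm end}/(\text{remaining mass})$, and the distribution of the rest depends only on the remaining cycles. The cut multiplies this product by $p_x/V_x$.

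Thus, given the strings and all other ends, the odds that $x$ is an end are $\xi_ip_x/V_x$. These odds do not involve the other ends, so the ends are independent with the required probabilities. The statement about the merged string is the case $k=1$. \qed

\section{Branch merging on continuum trees}\label{trees}

\subsection{The Branch Merging Markov Chain}

We recall \cite[Definition 4.14 and Remark 3.1]{Rem} in a form suited to our proofs.

\begin{definition}[One step of the BMMC]\label{step}
Sample independent leaves $\Sigma,\tS,Y_1,Y_2,\dots$ from $\mu$, and let $\Omega$ be the point at which the paths to $\Sigma$ and $\tS$ separate. Strings $1,2,3$ are
\[
[[\rho,\Omega[[,\qquad ]]\Omega,\Sigma[[,\qquad [[\Omega,\tS[[ .
\]
The \emph{bead} at a point of a string is the forest hanging off the three strings at that point. The $Y_j$ arrive at the times of a unit rate Poisson process. When one falls into a bead that is still present, its string is removed up to and including that bead, giving the next \emph{piece}. The new tree is the concatenation of the pieces with their beads.
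\end{definition}

A bead at $\rho$ or $\Omega$ is thus glued to the end of the preceding piece, or to the root if there is none. If $\Omega=\rho$, string $1$ is empty. A massless final segment of string $1$ belongs to no piece and is lost. Binary trees have no beads at $\rho$ and $\Omega$, and they remain binary. The probability space of leaves is unchanged, up to a null set.

We observe a step through further independent leaves $U_1,\dots,U_n$. Let $X$ and $X'$ be their shapes before and after the step, and let $X^+$ be the shape of $\Sigma,\tS,U_1,\dots,U_n$ before it. A \emph{$U$-bead} $b$ is a bead containing $n_b\ge1$ of the $U_i$. The $U$-beads form a triple $\sigma$ of finite strings of labelled forests.

Let $Z$ be the sequence of pieces $j=1,\dots,J$ that contain some $U_i$, reduced to their $U$-beads, together with their colours and removal times $\tau_j$. Let $n_j$ be the size of the last $U$-bead of piece $j$. Let $N_j$ be the total size of pieces $j,\dots,J$, and $N_{J+1}=0$. Attaching the beads of $Z$ in order to distinct non-root points of a spine gives a shape $X''$.

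We work in two settings. In the \emph{general setting} the tree is any random continuum tree, and $X'$ arises from $X''$ by contracting at most two edges. In the \emph{binary setting} the shape of all labels has a distribution $\nu\in\cP$. Here $\sigma$ is equivalent to $X^+$, we put $X'=X''$, and the strings may carry diffuse mass.

By exchangeability, the bead of $U_1$ is still present after $Y_1,\dots,Y_m$ with probability at most $3/(m+1)$. So, outside an event of probability $3n/(m+1)$, the shape $X'$ is a function of the shape of $n+m+2$ leaves, and its edge lengths are sums of edge lengths there. The step therefore defines a continuous map $\Phi$ on $\cP$ and on $\cP^\ell$.

\subsection{The entropy balance}\label{balance}

In this subsection $n$ is an independent Poisson variable with mean $t$, and $P$ is the distribution of $Z$.

Given $\sigma$, the \emph{cell} of a $U$-bead $b$ consists of $b$ and everything between $b$ and the next $U$-bead, or the end of the string. While $b$ is present, it becomes the end of a piece of $Z$ at rate $w_b$, the mass of its cell. We compare this with the reference dynamics in which the rate at time $s$ is $n_b/(t+s)$. Under that dynamics, the pieces $z$ have probability
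\[
q(z)=\prod_j n_j/N_j,
\]
and the distribution of the times given the pieces depends only on $(N_j)$.

Let $F_t$ be the relative entropy of $Z$ given $\sigma$ with respect to the reference dynamics. Put $\ell(x,y)=x\log(x/y)-x+y$. The likelihood formula for point processes gives
\begin{equation}\label{flux}
F_t=\int_0^\infty f(s)\,ds,\qquad f(s)=\E\sum_{b\text{ present at }s}\ell\Big(\hat w_b(s),\frac{n_b}{t+s}\Big).
\end{equation}
Here $\hat w_b(s)$ is the conditional mean of $w_b$ given $\sigma$ and the part of $Z$ before time $s$. By convexity, conditioning on more information gives an upper bound for $f(s)$.

We next define a backward step, which splits $X''$ into coloured pieces. Let $g_0=1$. For $k\ge1$, let $g_k=4k^2-1$ in the binary setting and $g_k=5k^2-2$ in the general setting.

\begin{algorithm}[Backward walk]\label{back}
Start with the whole shape. At a subtree with $k$ leaves whose lowest vertex has $d$ children, do one of the following.
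\begin{itemize}
\item Move to a child subtree with $a$ leaves, the other children forming a bead. Do so without ending a piece with probability $(a/k)g_a/g_k$. Do so while ending a piece of a given colour with probability $(1-a/k)g_a/g_k$.
\item Stop and make the subtree the last bead, with probability $1/g_k$ for each colour.
\item In the general setting, if $d\ge2$, stop and make the forest of the $d$ children the last bead, with probability $(d-1)/g_k$ for each colour.
\end{itemize}
With the remaining probability, the walk is killed.
\end{algorithm}

Let $\Delta$ be the probability that three independent uniform leaves of the subtree lie in three different children. Then $\sum_a a^2(3-2a/k)=k^2(1-\Delta)$, the sum being over the children. In the binary setting $\Delta=0$ and
\[
3+\sum_a(3-2a/k)(4a^2-1)=4k^2-1,
\]
so there is no killing. In the general setting, for $d\ge2$,
\begin{equation}\label{kill}
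3d+\sum_a(3-2a/k)(5a^2-2)=5k^2(1-\Delta)+4-3d\le(1-\Delta)g_k,
\end{equation}
so the walk is killed with probability at least $\Delta$. At a leaf it stops, since $g_1=3$.

By telescoping, the walk produces $z$ with probability $q(z)\gamma(z)/g_n$. Here $\gamma(z)=\max(c-1,1)$ if the last bead consists of $c$ trees. Let $Q$ be the sub-probability measure obtained by running the walk on a copy of $X''$ and adding times as in the reference dynamics. Under $Q$, the colours are independent and uniform given everything else.

The \emph{entropy production} $G_t=H(P\|Q)$ satisfies
\begin{equation}\label{genbal}
G_t=F_t+\Ent(X''|n)-\Ent(\sigma|n)+\E\log g_n-\E\log\gamma(Z).
\end{equation}
In the binary setting put $h_m=\E\sum_ea(e)\log((2m-1)a(e))$, the sum being over the edges of $X_m$, and $h_0=0$. Then $0\le h_m\le C$ by Lemma \ref{basic}(ii). Since $g_n=(2n-1)(2n+1)$ for $n\ge1$, the identity \eqref{genbal} becomes
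\begin{equation}\label{binbal}
G_t=F_t+\E(h_n+h_{n+1})+\Ent(X'|n)-\Ent(X|n).
\end{equation}

To bound $F_t$, put $\psi(1)=8/3$, $\psi(k)=k+2$ for $k\ge2$, and $\varphi(k)=\log(\psi(k)/k)$. Then $0\le\varphi(k)\le\min(1,2/k)$. For $0<\delta\le1$, let $S_i(\delta)$ be the sum of $\varphi(n_j)$ over the pieces of colour $i$ with $\tau_j\le\delta t$. With $M-1$ a Poisson variable of mean $2t$, let
\[
\beta(\delta,t)=\E\,\frac1M\sum_{v}\min(\delta|v|,2)\le2,
\]
where $v$ runs over the branch points of $X_M$.

\begin{lemma}[Flux bound]\label{fluxlem}
In both settings,
\begin{equation}\label{ends}
\int_0^{\delta t}f(s)\,ds\le6\delta+\sum_{i=1}^3\E S_i(\delta),\qquad\int_{t/\delta}^\infty f(s)\,ds\le C\delta .
\end{equation}
Moreover $\E S_2(\delta)\le4\beta(\delta,t)$. The same holds for $S_3$, with $1$ added to the bound in the general setting. Finally, $F_t$ and $G_t$ are finite and
\begin{equation}\label{absorb}
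F_t\le C+\tfrac{20}{21}G_t .
\end{equation}
\end{lemma}

\begin{proof}
Replace $\hat w_b(s)$ by $w_b$ in \eqref{flux}. Condition on the tree, $\Sigma$, $\tS$ and the $Y_j$ up to time $s$. Let $V$ be the mass still present. Unconditionally, $sV$ is stochastically dominated by a Gamma$(3)$ variable. The $U_i$ still present form a Poisson process of intensity $t\mu$ on this mass. Call their number $N$. Sums over $b$ run over the $U$-beads still present.

\emph{Late times.} The sum in \eqref{flux} is at most $\one_{N\ge1}(t+s)V^2+N/(t+s)$. For $s\ge t$ its mean is at most $Ct/s^2$, which gives the second bound in \eqref{ends}.

\emph{Early times.} We claim that
\begin{equation}\label{mecke}
\E\sum_bw_b\Big(\frac{tw_b}{\psi(n_b)}-1\Big)\le0 .
\end{equation}
Fix a position $y$ that is still present, and restrict to the event that it lies in the cell of some present $b$. Write $w_b=w'+w''+w'''$. Here $w'$ is the mass of $b$, $w''$ is the mass after $b$ up to and including $y$, and $w'''$ is the rest of the cell. A point added to $w'$ increases $n_b$ by one. A point added to $w''$ creates a $U$-bead of size one whose cell contains $y$. Mecke's formula therefore gives
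\[
\E\frac{tw'}{\psi(n_b)}=\E\frac{n_b\one_{n_b\ge2}}{\psi(n_b-1)},\qquad
\E\frac{tw''}{\psi(n_b)}\le\frac{\PP(n_b=1)}{\psi(1)} .
\]
The variable $tw'''$ has mean at most $1$ and is independent of the points up to $y$. Now $2/\psi(1)\le1$, and $k/\psi(k-1)+1/\psi(k)\le1$ for $k\ge2$. So $tw_b/\psi(n_b)-1$ has non-positive mean on our event. Integrating over $y$ against the mass measure proves \eqref{mecke}.

Put $W=\sum_bw_b$. By \eqref{mecke} and $\log x\le x-1$,
\[
f(s)\le\E\sum_bw_b\varphi(n_b)+\E\Big[W\log\Big(1+\frac st\Big)-W+\frac N{t+s}\Big].
\]
The second term is at most $(s/t)\E V+\E(V-W)\le6/t$, because $V-W$ is the mass of three initial gaps without $U$-beads. The integral of the first term over $[0,\delta t]$ is $\sum_i\E S_i(\delta)$. This proves \eqref{ends}. Since $\sum_iS_i\le n$, it also shows that $F_t$ and $G_t$ are finite.

\emph{Colours $2$ and $3$.} Let $K(s)$ be the number of $U$-beads present on string $2$. Mecke's formula, applied as above to the beads and to the gaps after them, gives $t\,\E\sum_bw_b/n_b\le2\E K(s)$ for this string. Hence
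\[
\E S_2(\delta)\le\frac4t\int_0^{\delta t}\E K(s)\,ds .
\]
Consider the shape of $\Sigma$, the $U_i$ and the $Y_j$ up to time $t$, which is a copy of $X_M$. Each bead counted by $K(s)$ gives an ancestor $v$ of $\Sigma$ with no $Y_j$ of time at most $s$ above it. Given the unlabelled shape, a branch point $v$ has these properties with probability $(|v|/M)(1-s/2t)^{|v|-1}$. Integration gives $\E S_2(\delta)\le4\beta(\delta,t)$. String $3$ is symmetric, except that a bead at $\Omega$ may contribute at most $1$.

\emph{Colour $1$.} By convexity, $e^{21x/20}+2e^{-3x}\le3$ on $[0,1]$. So, with independent uniform colours, $\exp(\frac{21}{20}S_1-3S_2-3S_3)$ has mean at most $1$. By \eqref{entineq},
\begin{equation}\label{transfer}
\tfrac{21}{20}\,\E S_1\le3\,\E(S_2+S_3)+G_t .
\end{equation}
Taking $\delta=1$ gives \eqref{absorb}.
\end{proof}

By \eqref{binbal} and \eqref{absorb}, every $\nu\in\cP$ satisfies
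\begin{equation}\label{apriori}
G_t\le C+21\big(\Ent(X'|n)-\Ent(X|n)\big).
\end{equation}

\begin{lemma}[Sizes in the backward walk]\label{sizes}
For any shape and $u>0$, given the first $j-1$ pieces of the walk, the events
\[
\{1\le N_{j+1}\le uN_j\},\qquad\{N_{j+1}=0\},\qquad\{N_{j+1}>5N_j/6\}
\]
have probabilities at most $3u$, $3/N_j$ and $1/2$, respectively.
\end{lemma}

\begin{proof}
Let $k=N_j$. The piece ends by a move to a given subtree of size $a$, whose parent has size $a^*$, with probability
\[
\frac{3(a^*-a)}k\,\frac{g_a}{g_k}\le\frac{3(a^*-a)a^2}{k^3}.
\]
The sum of $a(a^*-a)$ over all subtrees counts ordered pairs of distinct leaves, which gives the first bound. The subtrees with $a>5k/6$ are nested, so their values of $a^*-a$ add up to at most $k/6$. This gives the third bound. The walk stops at a given vertex within this piece with probability at most $3\max(d,1)/g_k$. These terms add up to at most $9k/g_k\le3/k$.
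\end{proof}

\begin{corollary}\label{tight}
For $r\ge1$ and $\eps>0$ there are $L$ and $t_0$ with the following property. Let $\nu\in\cP$ and $t\ge t_0$. With probability at least $1-\eps(G_t+1)$, in the shape of $\Sigma,U_1,\dots,U_n$, the $r$-th branch point below $\Sigma$ exists and has size at most $L$.
\end{corollary}

\begin{proof}
Under $Q$, Lemma \ref{sizes} shows that $\sum_{j:N_j>L}1/N_j$ has mean at most $12/L$. So $(N_j)$ jumps from above $L$ into $[0,L']$ with probability at most $72L'/L$, for $L'\ge1$. Fix a large $R$ and then a large $\Lambda$. For large $t$, with high probability, $(N_j)$ visits each of the intervals $(\Lambda^i,\Lambda^{i+1}]$, $0\le i<R$. As the colours are independent and uniform, at least $r$ pieces with $N_j\le\Lambda^R$ then have colour $2$ with high probability. Apply the second inequality in \eqref{entineq}.
\end{proof}

\subsection{Stationary binary shapes}

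\begin{proposition}\label{shapes}
If $\nu\in\cP$ and $\Phi\nu=\nu$, then $\nu=\pi$.
\end{proposition}

\begin{proof}
\emph{Step 1: most edges are small.} By \eqref{apriori}, $G_t\le C$ for all $t$. Hence the size of the $r$-th ancestor of a given leaf in $X_N$ is tight as $N\to\infty$. To see this, use Corollary \ref{tight} with $t=N+N^{2/3}$ and delete $o(N)$ random leaves.

At most $N/r$ branch points of $X_N$ have two children of size greater than $r$. Any other branch point of size greater than $L\ge r$ is, for some leaf, its first ancestor of size greater than $r$, and is among its first $r$ ancestors. So the size of a uniform edge of $X_N$ is tight. In particular,
\begin{equation}\label{betasmall}
\lim_{\delta\to0}\limsup_{t\to\infty}\beta(\delta,t)=0 .
\end{equation}
Also, in a large sample the parent of $Y_1$ has tight size, so it is unlikely to be an ancestor of $\Sigma$ or $\tS$. Thus the bead of $Y_1$ a.s.\ contains other labels, and the strings carry no diffuse mass.

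\emph{Step 2: the colours are almost uniform.} Let $\cY_N$ be the shape of $\Sigma,\tS,Y_1,\dots,Y_N$, regarded as a triple of strings. The labels $Y_1,\dots,Y_N$ cut it into pieces. The least label of each piece lies in its last bead, and these least labels increase. Triples correspond bijectively to sequences of pieces with these two properties and with arbitrary colours.

Let $R_m$ be the kernel that recolours, independently and uniformly, the pieces whose least label exceeds $m$. Put $D_N=H(\nu_{N+2}\|R_0\nu_{N+2})$. For $m\le N$, the chain rule and restriction to the first $m$ labels give
\begin{equation}\label{tail}
H(\nu_{N+2}\|R_m\nu_{N+2})=D_N-H(R_m\nu_{N+2}\|R_0\nu_{N+2})\le D_N-D_m .
\end{equation}
So $D_N$ increases to a limit $D_\infty$. We claim that
\begin{equation}\label{DG}
D_\infty\le\liminf_{t\to\infty}G_t .
\end{equation}

Simulate the $Y_j$ from $Z$ as follows. At each time $\tau_j$, pick a uniform leaf from the last bead of piece $j$. In addition, pick each leaf of the pieces already removed at rate $1/t$. Let $\widehat\cY_N$ be the triple formed by the first $N$ picks, or a cemetery state if there are not $N$ distinct ones.

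The simulation ignores colours, and the pieces of $\widehat\cY_N$ are the restrictions of those of $Z$. So under $Q$ the distribution of $\widehat\cY_N$ is invariant under $R_0$. If $\widehat\nu$ is its distribution under $P$, it follows that $G_t\ge H(\widehat\nu\|R_0\widehat\nu)$.

Given the tree, the pieces and their times, the true $Y_j$ consist of one $\mu$-sample from each end bead and a Poisson process of intensity $\mu$ on the pieces already removed. End beads have positive mass by Step 1. So the law of large numbers gives $\widehat\nu\to\nu_{N+2}$ as $t\to\infty$. This proves \eqref{DG}, and $D_\infty<\infty$.

\emph{Step 3: local uniformity.} Let $A$ be the set of labels of $\cY_N$ still present after $Y_1,\dots,Y_m$, so that $\E|A|\le3N/(m+1)$. Let $\zeta$ be the triple of strings that they form, and let $\eta$ be the rest of $\cY_N$. Any triple on $A$ can be appended to $\eta$. Consider three moves, all of which fix $\eta$:
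\begin{enumerate}
\item[(a)] permute the labels in $A$;
\item[(b)] exchange the label $\Sigma$ with a label in the second string of $\zeta$;
\item[(c)] recolour the pieces of $\zeta$.
\end{enumerate}

These moves connect all triples on $A$. Indeed, (a) can make every bead a piece, with any interleaving. So (a) and (c) can move the last bead of one string to the end of another. Put all beads on string $2$. Use (b) to place $\Sigma$ in a cherry, move its sibling to string $1$, and repeat. We end with single leaves on string $1$, and all such triples are related by (a).

Moves (a) and (b) preserve probabilities. For (c) we use \eqref{tail} and Pinsker's inequality. Hence, for each $L$,
\begin{equation}\label{local}
\sum_{\eta:|A|\le L}\ \sum_{\zeta,\zeta'}\big|\nu_{N+2}(\eta,\zeta)-\nu_{N+2}(\eta,\zeta')\big|\le C_L\sqrt{D_\infty-D_m}.
\end{equation}

\emph{Step 4: the next leaf attaches uniformly.} Let $m=\lfloor\delta N\rfloor$ with $\delta\in(0,1)$ fixed. The \emph{edges of $\zeta$} are the $2|A|+3$ edges of $\cY_N$ at which a new leaf would join $\zeta$. Apply \eqref{local} with $N+1$ and $L+1$. By exchangeability, the terms with $N+1\in A$ make up at most a fraction $(L+1)/(N+1-m)$ of the sum. So $\E[\sum_{e,e'}|a(e)-a(e')|;\,|A|\le L]=o(1/N)$, where $e,e'$ run over the edges of $\zeta$. As $|A|$ is tight,
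\begin{equation}\label{equal}
N\max_{e,e'\text{ edges of }\zeta}|a(e)-a(e')|\to0\quad\text{in probability.}
\end{equation}

The function $a$ does not depend on the labelling. Given the unlabelled shape, take an edge $e$ with $|e|\le L$, and the edge $e_v$ of a leaf $v$ not above $e$. Let $\delta=1/2$. With probability at least $c_L/N^2$, the leaf $\Sigma$ is above $e$, we have $\tS=v$, and the other labels above $e$ exceed $m$. Then $e$ and $e_v$ are edges of $\zeta$. Each labelling accounts for at most $L$ such pairs $(e,v)$.

By \eqref{equal} and Step 1, $N(a(e)-a(e_v))\to0$ in probability when $e$ and $v$ are independent and uniform. Both $Na(e)$ and $Na(e_v)$ are bounded in $L^2$ by Lemma \ref{basic}(ii). Averaging over $e$ and using $\sum_ea(e)=1$ gives $2Na(e_v)\to1$, and hence $2Na(e)\to1$. Therefore $h_N\to0$. The edge of $\tS$ is an edge of $\zeta$, so for every $\delta$,
\begin{equation}\label{half}
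\max_{e\text{ edge of }\zeta}|2Na(e)-1|\to0\quad\text{in probability.}
\end{equation}

\emph{Step 5: the flux vanishes.} Let $s=ut$ with $u$ fixed. List the $Y_j$ up to time $s$, followed by the $U_i$. This gives a copy of $\cY_N$ with $N\sim t+s$. The $U$-beads present at time $s$ form $\zeta$, for an $m\sim s$. Let $\tilde w_b$ be the conditional mean of $w_b$ given this shape. The cell of $b$ consists of $2n_b$ edges of $\zeta$. So \eqref{half} gives
\[
t\sum_b\ell\Big(\tilde w_b,\frac{n_b}{t+s}\Big)\to0\quad\text{in probability.}
\]
Since $\ell(x,y)\le x^2/y+y$, this variable is at most the conditional mean of $t(t+s)V^2+\sum_bn_b$, where $V$ is the mass present at time $s$. This is bounded in $L^2$, uniformly for $u\in[\delta,1/\delta]$. Hence $\int_{\delta t}^{t/\delta}f(s)\,ds\to0$ for each $\delta$.

It remains to control $S_1(\delta)$ in \eqref{ends}. Fix $m$. The pieces removed by $Y_1,\dots,Y_m$ contribute $o(1)$ to its mean, since their end beads have positive mass. For the other pieces, list the labels as above with $s=\delta t$. Repeat the proof of \eqref{transfer} with $R_m\nu_{N+2}$ in place of $Q$. By \eqref{tail},
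\[
\E S_1(\delta)\le24\beta(\delta,t)+D_\infty-D_m+o(1).
\]
Let $t\to\infty$, then $\delta\to0$ and $m\to\infty$, and use \eqref{betasmall}. We obtain $F_t\to0$.

Now \eqref{binbal} gives $G_t\to0$, and \eqref{DG} gives $D_\infty=0$. By \eqref{local} with $m=0$, every $\nu_{N+2}$ is uniform.
\end{proof}

\subsection{Stationary edge lengths}

\begin{proposition}\label{lengths}
Let $\nu\in\cP^\ell$ satisfy $\Phi\nu=\nu$, and suppose that the completion of $\bigcup_n\cR_n$ is a.s.\ compact. Then $(\cR_n)$ is distributed as a sample from $c\cT$, where $c\ge0$ is independent of the Brownian CRT $\cT$.
\end{proposition}

\begin{proof}
By Proposition \ref{shapes}, the shapes are those of a Brownian CRT $\cT$. Write $X_\infty$ and $X'_\infty$ for the shapes of all the $U_i$ before and after a step, and $\cX$ for the shape of all labels before it.

\emph{Step 1: consequences of compactness.} The points that have a descendant at distance at least $\eps/2$ form a tree of finite length. So the number of edges of $\cR_n$ longer than $\eps$ is a.s.\ bounded in $n$. The length of the edge of a given leaf tends to $0$. Otherwise, by exchangeability, infinitely many leaves would have limits above some $\eps$ with positive probability.

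For a branch point $v$, let $\lambda(v)$ be the limiting length of the edge below it. A step removes the branch point $\Omega$, keeps all others with their values of $\lambda$, and creates none. The number of $v$ with $\lambda(v)>\eps$ is finite, and its distribution is preserved. So $\lambda(\Omega)=0$ a.s. Consequently, what is left of each string after $j$ pieces, with its beads, has diameter tending to $0$ as $j\to\infty$.

\emph{Step 2: few edges are broken.} Call an edge of $X_n$ \emph{broken} if it is not carried to an edge of $X'_n$. Let $J_n$ count the pieces, in the sense of Definition \ref{step}, whose end bead contains none of $U_1,\dots,U_n$, although this piece or a later one contains some. Apart from a bounded number of edges at the ends of the strings, a broken edge leads to the first $U$-bead of a piece. Either the preceding piece, or the preceding piece of the same colour, is then counted by $J_n$. So at most $2J_n+C$ edges are broken.

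Let $V_j$ be the mass present before piece $j$. By \cite[Lemma 3.12]{Rem}, the ratios $V_{j+1}/V_j$ are independent Beta$(3/2,1)$ variables, and the end bead has a Beta$(1/2,2)$ fraction of $V_j$. Given $V_j$, piece $j$ is counted by $J_n$ with probability at most $C\min(nV_j,(nV_j)^{-1/2})$. The number of $j$ with $nV_j\in[\delta,1/\delta]$ is dominated by one plus a Poisson variable whose mean does not depend on $n$. The other $j$ contribute $O(\sqrt\delta)$ in mean. So $(J_n)$ is uniformly integrable.

Each fixed piece eventually contains no broken edge. By Step 1, the maximal length of a broken edge tends to $0$.

\emph{Step 3: the lengths do not remember the step.} Put $r$ independent unit rate Poisson processes of marks on the skeleton. Let $\chi_n$ and $\chi'_n$ record which of them meet which edges of $X_n$ and $X'_n$. Exchangeability and stationarity give
\[
\Ent(\chi_n|\cX)=\Ent(\chi_n|X_\infty)=\Ent(\chi'_n|X'_\infty).
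\]
So the mutual information of $\chi'_n$ and $\cX$, given $X'_\infty$, equals
\[
\Ent(\chi_n|\cX)-\Ent(\chi'_n|\cX)\le\Ent(\chi_n|\chi'_n,\cX).
\]
Only broken edges contribute to the right side. Each contributes at most $r\log2$, and their contributions tend to $0$ uniformly in probability. By Step 2, the right side tends to $0$. The mutual information increases with $n$, so it vanishes for all $n$. Letting $r\to\infty$ shows that the lengths in the new tree are conditionally independent of $\cX$ given $X'_\infty$.

\emph{Step 4: the lengths are exchangeable.} Tag each of the $N$ branch points $v\ne\Omega$ of $\cY_N$ with the length of the edge below it. Since $\pi$ is uniform, the colours in $\cX$ are independent and uniform given the uncoloured sequence of pieces. That sequence determines $X'_\infty$. Together with the new lengths, it also determines the tags. By Step 3, the distribution of the tagged shape $\cY_N$ is invariant under recolouring.

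It is therefore invariant under the moves (a)--(c) with $m=0$, where tags travel with their branch points. These moves connect all tagged shapes with the same multiset of tags. Indeed, they reduce any shape to single leaves on string $1$, and moving last beads between three strings permutes these arbitrarily. So, given the multiset of tags, the shape is uniform and the tags are assigned uniformly.

Fix a branch point $v$ of some $X_m$, and let $k_N$ be the number of tagged points on $[[\rho,v]]$. Then $k_N/\sqrt N$ converges to a fixed multiple of the height of $v$ in $\cT$. Up to $o(1)$, the height of $v$ under $\nu$ is the sum of $k_N$ tags sampled without replacement.

By Step 1, there are $\eps_N\to0$ such that this sample contains no tag above $\eps_N$ with probability tending to one. Let $c_N$ be $N^{-1/2}$ times the sum of all tags that are at most $\eps_N$. The sum of the sampled tags that are at most $\eps_N$ has conditional mean $c_Nk_N/\sqrt N$. Its conditional variance is at most $\eps_N$ times this mean. So $c_Nk_N/\sqrt N$ converges in probability to the height of $v$.

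It follows that $c_N$ converges in probability, and that all heights are a common multiple $c$ of the Brownian ones. By Step 1 this extends to the leaves. As $c_N$ is independent of $\cY_N$, the factor $c$ is independent of $\cT$.
\end{proof}

\subsection{Convergence from binary trees}

\begin{lemma}[Hiding a step]\label{lazy}
For each $n$, the total variation distance between the distributions of $\cR_n(\cB_k)$ and $\cR_n(\cB_{k+1})$ tends to $0$ as $k\to\infty$, uniformly over binary $\cB_0$.
\end{lemma}

\begin{proof}
Perform $k+1$ steps. All leaves involved are independent samples from one probability space. Call the step that is followed by exactly $s$ others \emph{step $s$}; it acts on $\cB_{k-s}$. Let $\cW_s$ consist of $U_1,\dots,U_n$ and the leaves $\Sigma,\tS$ of the last $s$ steps.

Consider the components $K$ of $\cB_{k-s}$ minus the span of $\rho$ and $\cW_s$. Call step $s$ \emph{idle} if its $\Sigma$ and $\tS$ lie in the same component, and the first $Y_j$ in that component is not above $\Omega$. Each of three independent leaves in $K$ is equally likely to branch off first. So, given all other steps and the $U_i$, step $s$ is idle with probability
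\[
p_s=\frac13\sum_K\mu(K)^2 .
\]

Say that two trees on our leaf space \emph{agree on $\cW$} if the spans of $\rho$ and $\cW$ are isometric and almost every leaf has the same projection onto them. An idle step only rearranges the inside of its component. So the trees before and after it agree on $\cW_s$. If two trees agree on $\cW\cup\{\Sigma,\tS\}$, then they agree on $\cW$ after the step. Hence deleting an idle step $s$ changes neither the final $\cR_n$, nor $p_{s'}$ or the idleness of step $s'$ for any $s'<s$.

We claim that, for $\eps>0$, there are $\eta>0$ and $m_0$, independent of $\cB_0$ and $k$, such that
\begin{equation}\label{window}
\frac1m\sum_{s=m}^{2m-1}\PP(p_s<\eta/s)\le\eps\qquad\text{for }m_0\le m\le k/2 .
\end{equation}
Take $t=20m$. By \eqref{apriori}, telescoping and Lemma \ref{basic}(i), the average of $G_t$ over these $m$ steps is at most $C$. Sample $M$ leaves from $\cB_{k-s}$, where $M-1$ is Poisson with mean $t$. By Corollary \ref{tight} with $r=1$, for large $L$, at least half of them have a parent of size at most $L$, except with small average probability. There are then at least $M/(2L)$ cherries.

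Take $\cW_s$ to be a uniform subset of these leaves, of size $n+2s\le5m$. With high probability, at least $t/(5L)$ cherries avoid it. Each of these is a pair of leaves in a common component. Given the tree, $\cW_s$ and $M$, the mean number of such pairs is at most $3M^2p_s$. By Markov's inequality, so many pairs occur together with $p_s<\eta/m$ with probability at most $CL\eta$. This proves \eqref{window}.

Let $I$ be the union of the dyadic blocks $[m,2m)$ covered by \eqref{window}, and $h=\sum_{s\in I}1/s$. Then $h\to\infty$ as $k\to\infty$. Put
\[
\kappa_s=\frac{\one\{\text{step $s$ is idle},\ p_s\ge\eta/s\}}{sp_s},\qquad \kappa=\frac1h\sum_{s\in I}\kappa_s .
\]
Deleting step $s$ leaves a chain of $k$ steps. So for $0\le\phi\le1$ and $s'<s$,
\[
\E[\kappa_s\phi(\cR_n(\cB_{k+1}))]\le\frac{\E\phi(\cR_n(\cB_k))}s,\qquad
\E[\kappa_s\kappa_{s'}]\le\frac1{ss'},\qquad\E\kappa_s^2\le\frac1{\eta s}.
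\]
Also $\E\kappa\ge1-2\eps$ by \eqref{window}. Therefore
\[
\E\phi(\cR_n(\cB_{k+1}))-\E\phi(\cR_n(\cB_k))\le\E|\kappa-1|\le\big(4\eps+1/(\eta h)\big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Take any binary initial trees and any times tending to infinity. By Lemma \ref{lazy} and the continuity of $\Phi$, every limit point in $\cP$ of the shape distributions is fixed by $\Phi$. By Proposition \ref{shapes} it equals $\pi$, and compactness of $\cP$ gives (i).

In (ii), the distances between the root and the sampled leaves converge in distribution. Along a further subsequence they converge jointly with the shapes, to some $\nu\in\cP^\ell$. Total variation distance is unaffected by scaling, so again $\Phi\nu=\nu$. The span of a compact set in an $\mathbb R$-tree is compact, and Proposition \ref{lengths} applies.
\end{proof}

\subsection{Branch points of higher degree}

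\begin{proposition}\label{binary}
Every stationary distribution of the BMMC is carried by binary trees.
\end{proposition}

\begin{proof}
We work in the general setting. The \emph{excess} $x(v)$ of a non-leaf vertex is its number of children minus $2$, or minus $1$ for the root. The beads that a step glues to a common point form a \emph{class}. At most two classes involve any gluing, and each class has at most three beads.

\emph{Step 1: points of infinite degree.} Let $c_b$ be the number of trees of a bead $b$ that are visible in $X^+$. Fix $D$. Inserting a leaf raises $\sum_v\min(x(v),D)$ by at most $1$. So, from $X$ to $X'$, this sum increases by at most
\[
C-\sum_{\text{classes}}\Big(\sum_b\min(c_b,D)-\min\Big(\sum_bc_b,D\Big)\Big).
\]
By stationarity the mean increase is $0$. Let $n\to\infty$ and then $D\to\infty$. Let $c^*$ be the total number of trees in the beads that are glued to another bead with infinitely many trees. Fatou's lemma gives $\E c^*<\infty$. In particular, two beads with infinitely many trees are never glued.

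It follows that a.s.\ at most one point has infinite degree. Suppose there are two. If neither is the root, then with positive probability one of them is $\Omega$ and $Y_1$ falls in its bead, which moves it to the root. So we may assume that they are $\rho$ and $v\ne\rho$. With positive probability $\Omega=\rho$, the leaf $\Sigma$ is above $v$, $Y_1$ is in the bead at $v$, and $Y_2$ is in the bead at $\rho$. This glues the two beads, a contradiction.

\emph{Step 2: $G_t=o(\log t)$.} For each of the shapes $X,X^+,X'',X'$, let $\omega=\prod_vx(v)!$. We omit from the product the vertex that corresponds to the point of infinite degree, if there is one. We let $n\to\infty$ deterministically, and write $\|\cdot\|$ for the $L^1$ norm.

Let $e$ be the place at which a new leaf attaches. By Lemma \ref{basic}(ii) and Jensen's inequality, inserting the leaf raises the entropy by at least $\log n-\E\log d_e-C$. It raises $\log\omega$ by at least $\log d_e-C$, unless $e$ is the omitted vertex. That event has probability $o(1)$, because every subtree at that point has positive mass. The triple $\sigma$ determines $X^+$ up to three bits. Hence
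\begin{equation}\label{in}
\Ent(\sigma)+\E\log\omega(X^+)\ge\Ent(X)+\E\log\omega(X)+2\log n-o(\log n).
\end{equation}

Next,
\begin{equation}\label{mid}
\|\log\omega(X^+)-\log\omega(X'')-\log\gamma(Z)\|=o(\log n).
\end{equation}
Indeed, the expression is always $O(\log n)$. It is affected only by $\rho$ and $\Omega$ when they have finite degree, and by the event that the last bead of $Z$ is the omitted one. So it is a.s.\ bounded in $n$.

We now describe $X''$ given $X'$ by a prefix code in which the label $i$ has length $O(\log(i+1))$. Each glued vertex is named as the root, or by the least pair of labels that it separates. Let $d$ be its number of children.

If its class has only finite beads, we name the distribution of the children among the vertices of $X''$. This costs the logarithm of a multinomial coefficient plus $O(\log(d+1))$. The same logarithm is the increase of $\log\omega$ under the gluing, up to $O(\log(d+1))$.

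If the class has an infinite bead, we name the children of the other vertices by their least labels. The cost of this, and the change of $\log\omega$, are $O((c^*+1)\log n)$.

All the error terms are a.s.\ bounded in $n$. Dominated convergence gives
\begin{equation}\label{out}
\Ent(X'')+\E\log\omega(X'')\le\Ent(X')+\E\log\omega(X')+o(\log n).
\end{equation}
By stationarity, the terms for $X$ and $X'$ are equal. Average \eqref{in}--\eqref{out} over Poisson $n$ and insert them into \eqref{genbal}. We find $G_t\le F_t+o(\log t)$. So $G_t=o(\log t)$ by \eqref{absorb}.

\emph{Step 3: two consequences.} By \eqref{kill}, $\int\exp(\sum\Delta)\,dQ\le1$, where the sum is over the vertices visited by the backward walk. By \eqref{entineq},
\begin{equation}\label{deficit}
\E\sum\Delta\le G_t=o(\log t).
\end{equation}

Fix $\Lambda>6$. Call a real number $k\in[1,\sqrt t]$ \emph{good} if, for each colour, some piece $j$ of that colour has at least $k$ leaves and satisfies $N_j\le\Lambda k$. Let $B$ be the measure of the other $k$ with respect to $dk/k$. We claim that
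\begin{equation}\label{bad}
\lim_{\Lambda\to\infty}\limsup_{t\to\infty}\E B/\log t=0 .
\end{equation}

For a given colour, consider the values $\log N_j$ for the pieces of that colour with $N_{j+1}\le5N_j/6$. They divide $[0,\log n]$ into at most $6\log n+2$ gaps. If $n\ge\Lambda\sqrt t$, the contribution of this colour to $B$ is at most the total length $B'$ of the gaps of length at least $\log(\Lambda/6)$.

Under the backward walk, Lemma \ref{sizes} bounds the conditional tails of $\log(N_j/\max(N_{j+1},1))$ by $6e^{-y}$. It also shows that the walk survives a piece without producing such a value with conditional probability at most $5/6$. So the successive gaps have conditional exponential moments of some absolute order $2\theta>0$, bounded by an absolute constant.

For $\eps>0$ and large $\Lambda$, this gives $\int e^{\theta B'}dQ(\,\cdot\,|n)\le(1+\eps)^{6\log n+2}$. Now \eqref{bad} follows from \eqref{entineq} and Step 2.

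\emph{Step 4: the root loses children.} Let $d_k(v)$ be the number of children of $v$ of size at least $k$. Put
\[
A_k=(d_k(\rho)-1)^++\sum_{v\ne\rho}(d_k(v)-2)^+ .
\]
We compare $A_k(X')$ with $A_k(X)$.

Consider a bead not at $\rho$ or $\Omega$. From $X$ to $X''$, the contribution of its vertex increases by at most $1$. It increases only if the bead has two trees of size at least $k$, with fewer than $k$ leaves beyond it on its own string and at least $k$ beyond it after merging. Let $\Gamma_k$ count the beads with these properties. There is at most one on each string.

Let $c$ be the number of trees of size at least $k$ in the beads at $\rho$ and $\Omega$. Gluing these beads adds at most $c$ to the contributions of the receiving points. Suppose that the subtrees at $\Omega$ containing $\Sigma$ and $\tS$ both hold at least $k$ of the $U_i$. This has probability $1-o(1)$, uniformly in $k\le\sqrt t$. Then $\rho$ and $\Omega$ contribute exactly $c+\one\{\Omega=\rho\}$ to $A_k(X)$. In any case they contribute at least $c-3$. Since $\E A_k(X')=\E A_k(X)$,
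\[
\PP(\Omega=\rho)\le\E\Gamma_k+o(1),\qquad1\le k\le\sqrt t .
\]

If $k$ is good, a bead counted by $\Gamma_k$ lies in or after the piece of its colour given by the definition of goodness. Its vertex in $X''$ then has size in $[k,\Lambda k]$ and three children of size at least $k$. So $\Delta\ge\Lambda^{-3}$ there. Integrating against $dk/k$ gives
\[
\tfrac12\PP(\Omega=\rho)\log t\le3\,\E B+\Lambda^3\log\Lambda\;\E\sum\Delta+o(\log t).
\]
By \eqref{deficit} and \eqref{bad}, $\PP(\Omega=\rho)=0$. Hence the root a.s.\ has degree one.

Finally, suppose that with positive probability there is a branch point of degree at least four. With positive probability it is $\Omega$ and $Y_1$ falls in its bead. The new root then has degree at least two, which contradicts stationarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
The step commutes with scaling, so $c\cT$ is stationary by \cite[Lemma 4.17]{Rem}. Conversely, a stationary tree is binary by Proposition \ref{binary}, so Proposition \ref{lengths} applies to its samples. A continuum tree is the closure of $\bigcup_n\cR_n$, and $\mu$ is the limit of the empirical measures. Hence the tree is $c\cT$. Since $\mu$ has no atoms, $c>0$.
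\end{proof}

\subsection{Trees that are not attracted}

\begin{proof}[Proof of Theorem \ref{counter}]
(i) Let $I$ count the non-root branch points of a shape, and let $i(n,k)$ be its mean for $n$ leaves of $\cB_k$. Only the beads at $\rho$ and $\Omega$ can create branch points, so $I(X')\le I(X^+)+2$. Suppose that $\Omega\ne\rho$, and that all pieces up to the first ones of colours $1$ and $3$ end in $U$-beads. Then none is created and $\Omega$ is lost, so $I(X')\le I(X^+)-1$.

This is guaranteed for all $n\ge n_0$ by the following event. The shape of $\Sigma,\tS,Y_1,\dots,Y_m,U_1,\dots,U_{n_0}$ is binary, the leaves $Y_1,\dots,Y_m$ meet strings $1$ and $3$, and each of them shares its bead with one of $U_1,\dots,U_{n_0}$. For suitable $m$ and $n_0$, this event has $\pi$-probability greater than $1-\eps$.

If the shapes converged to $\pi$, there would be $k_0$ such that
\[
i(n,k+1)\le i(n+2,k)-1+3\eps\qquad\text{for }n\ge n_0,\ k\ge k_0 .
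\]
Iterating gives $0\le i(N,0)-(1-3\eps)N/2+O(1)$ as $N\to\infty$. Since $\eps$ is arbitrary, $\liminf\E I_N/N\ge1/2$. Gromov--Prokhorov convergence to the Brownian CRT implies convergence of shapes, because Brownian reduced trees are binary with positive edge lengths.

Consider the complete $16$-ary tree with edges of length $2^{-j}$ at level $j$ and the uniform measure on its boundary. For $N=4\cdot16^h$,
\[
\E I_N\le\sum_{j\le h}16^j+\frac{N^2}2\sum_{j>h}16^{-j}\le\frac25N .
\]
The shapes of the stable tree of index $\gamma\in(1,2)$ grow by Marchal's algorithm \cite{Mar}. It creates a branch point when it selects one of the $N+I_N$ edges, each with probability $(\gamma-1)/(\gamma N-1)$. So $\E I_N/N\to\gamma-1$.

(ii) Take the reduced trees of a Brownian CRT. Rescale the branch $\cR_j\setminus\cR_{j-1}$ linearly to length $2^{-j}$, complete the union, and carry over the mass measure. Add a segment of length $1$ below the root. This gives a binary continuum tree $\cB_0$ of total length $2$.

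Cuts occur only at branch points, so the added segment is never cut. It is never lost either, since branch points accumulate at its upper end from above. Thus every $\cB_k$ has diameter at least $1$ and total length at most $2$.

If $a_k\cB_k$ converges in distribution in the Gromov--Hausdorff topology, then $(a_k)$ is bounded. Total length is lower semicontinuous, so the limit has finite total length. It is therefore not a Brownian CRT.
\end{proof}

\end{document}
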